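\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Out}{\mathrm{Out}}

\title{Torsion Quotients, Twisted Cohomology, and the\\ Generation of Groups with Few Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that in the Golod--Shafarevich criterion for an infinite torsion quotient, the abelianization can be replaced by the cohomology of any finite-dimensional representation. If a group $G$ has a presentation with $n$ generators and $r\geq n-1$ relators, and a module $V$ with $\dim Z^1(G,V)>(2+2\sqrt{r-n+1})\dim V$, then $G$ has an infinite residually finite torsion quotient. For soluble $G$ it follows that the number $d$ of generators of the profinite completion is less than $3+2\sqrt{r-n+1}$. A second construction gives the Golod--Shafarevich inequality $r-n+d\geq d^2/4$ itself whenever $d\geq 15$. The same bounds hold for any finite group that needs more generators than its quotient by the soluble radical. As applications, a polycyclic group with a balanced presentation is generated by five elements, and a finite group with a balanced presentation is generated by four elements unless it has more than $63600$ isomorphic non-abelian chief factors.
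\end{abstract}

\section{Introduction}\label{sec:intro}

Consider a presentation of a group $G$ with $n$ generators and $r$ relators, and let
\[\chi=r-n+1\]
be its Euler characteristic. The presentation is \textit{balanced} if $\chi=1$. When $G$ is finite, $r-n$ is at least the number of generators of the Schur multiplicator, and $G$ is \textit{efficient} if some presentation gives equality. Many finite groups with balanced presentations are known; see the survey~\cite{JR} and the metabelian families of Bogley and Williams~\cite{BW}. All of them have few generators. Writing $d(G)$ for the least number of generators of $G$, Mennicke~\cite{Mennicke} found examples with $d(G)=3$ in 1959, and it is an old question whether $d(G)\geq4$ is possible~\cite{JR,GKKL}. The subject of this paper is the general form of that question. How many generators can a group with few relations require, if it is finite, or soluble, or merely has no infinite torsion quotients?

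For a finite $p$-group with $d(G)=d>0$ the answer is the theorem of Golod and Shafarevich~\cite{GS}, as sharpened by Gasch\"utz and Vinberg (see~\cite{Roquette}). It states that $r-n+d>d^2/4$, or equivalently that $d<2+2\sqrt\chi$. Golod~\cite{Golod} used the same method to construct infinite torsion groups. Wilson~\cite{Wilson} made this into a dichotomy for finitely presented groups: if $d(G/G')>2+2\sqrt{\chi}$, then $G$ has an infinite residually finite torsion quotient. In particular the abelianization of a soluble group satisfies the inequality. See~\cite{Ershov} for a survey, and~\cite{Hillman} for recent work on virtually soluble groups with balanced presentations.

The abelianization can be a poor guide to $d(G)$. A metabelian group may have cyclic abelianization, as the groups of~\cite{BW} do, and still need arbitrarily many generators. One can pass to a subgroup of finite index, but this multiplies $\chi$ by the index. We work instead with a quantity attached to a representation of $G$ itself. For a non-zero finite-dimensional module $V$ over a field, let $Z^1(G,V)$ be the space of $1$-cocycles and put
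\[D(V)=\frac{\dim Z^1(G,V)}{\dim V}.\]
A cocycle is determined by its values on generators, so $D(V)\leq d(G)$. For the trivial module, $D(\F_p)$ is the rank of $G/G'G^p$. Throughout the paper $G$ has a finite presentation as above, and we assume $\chi\geq0$. Little is lost, since a group with $\chi<0$ has a subgroup of finite index that maps onto a non-abelian free group~\cite{BP}.

\begin{maintheorem}\label{mainthm:torsion}
Let $V$ be a non-zero finite-dimensional $G$-module over a field, with $D(V)>2$.
\begin{enumerate}
\item[(a)] If $D(V)\geq 2+2\sqrt\chi$, then $G$ has an infinite residually finite quotient.
\item[(b)] If $D(V)> 2+2\sqrt\chi$, then $G$ has an infinite residually finite torsion quotient.
\end{enumerate}
\end{maintheorem}

For $V=\F_p$ this recovers the theorems quoted above, with the same constants. The threshold depends neither on $\dim V$ nor on the size of the image of $G$ in $\GL(V)$. For example, let $V=\F_p^m$ with $m\geq2$ and $p\geq 5$, and let $Q=V^{3m+1}\rtimes \SL(m,p)$. The coboundaries and the $3m+1$ projections to $V$ show that $D(V)>4$. Thus every group that has a balanced presentation and maps onto $Q$ has an infinite torsion quotient. The group $Q$ is perfect, and for large $p$ the rank of $V^{3m+1}$ is negligible beside the square root of its index, so the classical criterion does not give this.

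Theorem~\ref{mainthm:torsion} bounds the number of generators of finite quotients. Let $R(Q)$ denote the soluble radical of a finite group $Q$.

\begin{maintheorem}\label{mainthm:generators}
Suppose that $G$ has no infinite residually finite torsion quotient. Let $Q$ be a finite quotient of $G$, let $d=d(Q)$, and suppose that $d(Q/R(Q))<d$.
\begin{enumerate}
\item[(a)] We have $d<3+2\sqrt\chi$.
\item[(b)] If $d\geq15$, then $r-n+d\geq d^2/4$. The inequality is strict if $G$ is finite.
\end{enumerate}
\end{maintheorem}

Part~(a) loses one generator against the classical bound, because $D(V)$ need not be an integer. Part~(b) recovers it by means of a second criterion, Theorem~\ref{thm:symmetric}. For large $d$ and modules of dimension $m$, that criterion in effect replaces the constant $1/4$ by $m^2/(2m^2+2)$. It uses the classification of finite simple groups through a theorem of Guralnick and Hoffman~\cite{GH}. Theorems~\ref{mainthm:torsion} and~\ref{mainthm:generators}(a) do not use the classification.

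A finitely generated soluble torsion group is finite, and the number of generators of the profinite completion $\widehat G$ is the largest value of $d(Q)$ over the finite quotients $Q$ of $G$. The following is therefore immediate.

\begin{maincorollary}\label{maincor:soluble}
Let $G$ be soluble and let $d=d(\widehat G)$. Then $d<3+2\sqrt\chi$, and if $d\geq 15$ then $r-n+d\geq d^2/4$.
\end{maincorollary}

We do not settle the question of the first paragraph. For balanced presentations our bound is four rather than three, and it does not apply when $d(Q)=d(Q/R(Q))$. Corollary~\ref{maincor:balanced} shows that a group that escapes the bound in this way must be very large.

The proof of Theorem~\ref{mainthm:torsion} builds a sequence of modules by alternately tensoring with $V$ and adjoining cohomology classes. If there are few relators, the dimensions grow exponentially faster than the powers of $\dim V$, which cannot happen for a finite group. Several ingredients are taken from earlier work. The basic count of cocycles is a form of Swan's inequality~\cite{Swan}. The idea of imposing infinitely many power relations at a small total cost is Golod's~\cite{Golod}. The link between cocycles and generators is due to Gasch\"utz~\cite{Gaschutz}; see also~\cite{CGK}. That a group action can sharpen the Golod--Shafarevich inequality goes back to Koch and Venkov~\cite{KV}.

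The paper is arranged as follows. In Section~\ref{sec:towers} we count cocycles, define towers of modules, and bound their growth over a finite group. Section~\ref{sec:torsion} contains the proof of Theorem~\ref{mainthm:torsion}. In Section~\ref{sec:symmetric} we replace tensor powers by symmetric powers to obtain the second criterion, and in Section~\ref{sec:generators} we deduce Theorem~\ref{mainthm:generators}. Section~\ref{sec:applications} gives the applications to efficient groups and balanced presentations.

\section{Cocycles and towers of modules}\label{sec:towers}

Let $k$ be a field. Modules are left $kG$-modules, of finite dimension unless otherwise stated, and $G$ acts diagonally on tensor products. A \textit{cocycle} is a map $u:G\to M$ with $u(gh)=u(g)+gu(h)$. We write $z(M)=\dim Z^1(G,M)$.

\begin{lemma}\label{lem:count}
Let $0\to A\to B\to C\to 0$ be an exact sequence of modules. Then
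\begin{enumerate}
\item[(a)] $z(B)\leq z(A)+z(C)$;
\item[(b)] $z(B)\geq z(C)-(r-n)\dim A$;
\item[(c)] the image of $Z^1(G,B)$ in $Z^1(G,C)$ has codimension at most $z(A)+(r-n)\dim A$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel of $Z^1(G,B)\to Z^1(G,C)$ is $Z^1(G,A)$. This proves (a), and shows that (c) follows from (b).

Let $F$ be the free group on the $n$ generators. A cocycle on $F$ can be prescribed arbitrarily on the generators, and it descends to $G$ if and only if it vanishes on the relators. Hence $Z^1(F,B)\to Z^1(F,C)$ is surjective, with kernel of dimension $n\dim A$, and the preimage $E$ of $Z^1(G,C)$ has dimension $z(C)+n\dim A$. A member of $E$ sends each relator into $A$. So $Z^1(G,B)$ is the kernel of a linear map $E\to A^r$, and (b) follows.
\end{proof}

Fix a module $V$ of dimension $m>0$, and let $N$ be the kernel of the action of $G$ on $V$. A \textit{tower} over $V$ is a sequence of pairs of modules $M_j'\subseteq M_j$ $(j\geq1)$ such that
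\[M_1'=V,\qquad M_{j+1}'=V\otimes M_j,\]
the action of $G$ on $M_j/M_j'$ is trivial, and every $G$-fixed vector of $M_j$ lies in $M_j'$. Setting $b_j=\dim M_j'$ and $a_j=\dim (M_j/M_j')$, we have
\begin{equation}\label{eq:dimensions}
b_1=m,\qquad b_{j+1}=m(a_j+b_j).
\end{equation}

Towers are obtained by \textit{adjoining cocycles}. Let $u_1,\ldots,u_a\in Z^1(G,M_j')$ be linearly independent modulo coboundaries, and put $M_j=M_j'\oplus ke_1\oplus\cdots\oplus ke_a$ with $ge_i=e_i+u_i(g)$. This defines a module with $M_j/M_j'$ trivial. If $v+\sum\lambda_ie_i$ is fixed, where $v\in M_j'$, then $\sum\lambda_iu_i$ is a coboundary, so every $\lambda_i$ is zero, as required.

\begin{lemma}\label{lem:growth}
If $G$ acts on all the modules of a tower through a single finite quotient $\Gamma$, then $\dim M_j\leq m^j|\Gamma|$ for all $j$.
\end{lemma}

\begin{proof}
The $k\Gamma$-module $I_j=V^{\otimes j}\otimes k\Gamma$ is free, and therefore injective. We show by induction that $M_j$ embeds in $I_j$. The map $v\mapsto v\otimes\sum_{\gamma\in\Gamma}\gamma$ embeds $M_1'$ in $I_1$.

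Given an embedding of $M_j'$ in $I_j$, extend it to a homomorphism $M_j\to I_j$. The kernel meets $M_j'$ trivially, so it embeds in $M_j/M_j'$ and consists of fixed vectors. It is therefore contained in $M_j'$, and so is zero. Tensoring with $V$ now embeds $M_{j+1}'$ in $I_{j+1}$.
\end{proof}

\begin{lemma}\label{lem:depth}
Let $g\in N$. In any tower, $\dim (g-1)^\ell M_j'\leq m^\ell b_{j-\ell}$ for $0\leq\ell<j$, and $(g-1)^jM_j'=0$.
\end{lemma}

\begin{proof}
The element $g$ acts trivially on $V$ and on $M_{i-1}/M_{i-1}'$, so for $i\geq 2$ we have
\[(g-1)(V^{\otimes \ell}\otimes M_i')=V^{\otimes(\ell+1)}\otimes(g-1)M_{i-1}\subseteq V^{\otimes(\ell+1)}\otimes M_{i-1}'.\]
By induction $(g-1)^\ell M_j'\subseteq V^{\otimes\ell}\otimes M_{j-\ell}'$ for $\ell<j$. When $\ell=j-1$ the right-hand side is $V^{\otimes j}$, which is annihilated by $g-1$.
\end{proof}

\section{Torsion quotients}\label{sec:torsion}

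If $k$ has characteristic $p$ and $q$ is a power of $p$, then every cocycle satisfies
\begin{equation}\label{eq:power}
u(g^q)=(1+g+\cdots+g^{q-1})u(g)=(g-1)^{q-1}u(g).
\end{equation}
With Lemma~\ref{lem:depth}, this shows that in a rapidly growing tower a relation $g^q=1$, with $g\in N$ and $q$ large, imposes relatively few conditions on cocycles.

\begin{proof}[Proof of Theorem~\ref{mainthm:torsion}]
We first reduce to a finite field. Choose a basis of $V$, and let $\Lambda$ be the subring of $k$ generated by the matrix entries of the generators of $G$ and their inverses. The quotient of $\Lambda$ by a maximal ideal is a finite field. The space $Z^1(G,V)$ is the kernel of the map $V^n\to V^r$ given by evaluating cocycles on relators. This map has a matrix over $\Lambda$, whose rank cannot increase on reduction. So reduction does not decrease $D(V)$, and we may assume that $k$ is finite, of characteristic $p$. Then $N$ has finite index in $G$.

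Put $D=D(V)$ and
\[x=\frac{D-2}{2},\qquad f(y)=\frac{(D-1)y-\chi}{1+y},\qquad \varepsilon=f(x)-x=\frac{x^2-\chi}{1+x}.\]
Then $x>0$ and $f$ is increasing for $y\geq0$. In case (a) we have $\varepsilon\geq0$, and in case (b) we have $\varepsilon>0$. In case~(b) list the elements of $N$ as $g_1,g_2,\ldots$, and choose powers $q_i>1$ of $p$ such that
\begin{equation}\label{eq:budget}
\sum_i(1+x)^{-(q_i-1)}\leq\varepsilon.
\end{equation}
In case (a) take the list to be empty.

We construct a tower over $V$ in which every $g_i^{q_i}$ acts trivially on every $M_j$. Suppose that these elements act trivially on $M_j'$, as they do when $j=1$. The space
\[Z_j=\{u\in Z^1(G,M_j')\ :\ u(g_i^{q_i})=0\text{ for all }i\}\]
then contains the coboundaries. Form $M_j$ by adjoining a basis of a complement to the coboundaries in $Z_j$. Each $g_i^{q_i}$ acts trivially on $M_j$, and hence on $M_{j+1}'$, so the construction continues. The coboundaries have dimension at most $b_j$, so
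\begin{equation}\label{eq:aj}
a_j\geq \dim Z_j-b_j.
\end{equation}

We claim that $a_j\geq xb_j$ for all $j$. By~(\ref{eq:power}) we have $Z_1=Z^1(G,V)$, so $a_1\geq(D-1)m\geq xb_1$. Let $j\geq2$, and assume the claim for smaller indices. Apply Lemma~\ref{lem:count}(b) to the exact sequence
\[0\to V\otimes M_{j-1}'\to M_j'\to V^{a_{j-1}}\to0.\]
This gives $z(M_j')\geq Dma_{j-1}-(\chi-1)mb_{j-1}$, and so by~(\ref{eq:dimensions})
\begin{equation}\label{eq:gain}
z(M_j')-b_j\geq m\big((D-1)a_{j-1}-\chi b_{j-1}\big)=b_j\,f(a_{j-1}/b_{j-1})\geq (x+\varepsilon)b_j.
\end{equation}
The inductive hypothesis also gives $b_{s+1}\geq m(1+x)b_s$ for $s<j$, so that $m^\ell b_{j-\ell}\leq(1+x)^{-\ell}b_j$ for $\ell<j$. By~(\ref{eq:power}) and Lemma~\ref{lem:depth}, the linear map $u\mapsto u(g_i^{q_i})$ on $Z^1(G,M_j')$ therefore has rank at most $(1+x)^{-(q_i-1)}b_j$. By~(\ref{eq:budget}) the codimension of $Z_j$ in $Z^1(G,M_j')$ is at most $\varepsilon b_j$. With~(\ref{eq:aj}) and~(\ref{eq:gain}), this proves the claim.

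It follows that $b_j\geq m^j(1+x)^{j-1}$ for all $j$. Let $\Gamma$ be the image of $G$ in the product of the finite groups $\GL(M_j)$. Then $\Gamma$ is residually finite, and it is infinite by Lemma~\ref{lem:growth}. In case (b) the image of $N$ is a $p$-group of finite index in $\Gamma$, so $\Gamma$ is a torsion group.
\end{proof}

\section{Symmetric powers}\label{sec:symmetric}

Symmetric powers are smaller than tensor powers, so a tower built from them loses fewer cocycles to the relators. Lemma~\ref{lem:growth} is no longer available, and we replace it by using only cocycles that are detected on $N$. To know that there are enough of these we use the theorem of Guralnick and Hoffman~\cite{GH}: if $V$ is a faithful irreducible module for a finite group $K$, then $\dim H^1(K,V)\leq\frac12\dim V$.

\begin{theorem}\label{thm:symmetric}
Let $k$ be a finite field, and suppose that $D(M)\leq e$ for all non-zero $kG$-modules $M$. Let $V$ be an absolutely irreducible $kG$-module of dimension $m$, and put $\mu=m^2$. If
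\begin{equation}\label{eq:symmetric}
1-\Big(D(V)-\frac32\Big)y+(r-n+e)\Big(\Big(1-\frac y\mu\Big)^{-\mu}-1-y\Big)<0
\end{equation}
for some $y$ with $0<y<\mu$, then $G$ has an infinite residually finite torsion quotient.
\end{theorem}

\begin{proof}
Let $p$ be the characteristic of $k$, and let $N$ be the kernel of the action on $V$. The cocycles that vanish on $N$ form the space $Z^1(G/N,V)$, which has dimension at most $3m/2$. Let $Y_0$ be a complement to it in $Z^1(G,V)$.

Each $h\in N$ defines a map $\hat h\in\Hom_k(Y_0,V)$ by $\hat h(u)=u(h)$. We claim that these maps span $\Hom_k(Y_0,V)$. That space is a direct sum of copies of $V$, and the span is a submodule because $u(ghg^{-1})=gu(h)$. If the span were proper, it would lie in the kernel of a non-zero $G$-homomorphism to $V$. As $V$ is absolutely irreducible, such a homomorphism is evaluation at some non-zero $u\in Y_0$. Then $u$ would vanish on $N$, a contradiction.

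Let $W$ be the dual space of $V$ with the \textit{trivial} action, and put
\[U=V\otimes W,\qquad Y=Y_0\otimes W\subseteq Z^1(G,U).\]
Then $\dim U=\mu$ and $\dim Y\geq(D(V)-3/2)\mu$. Let $S=\bigoplus S^i$ be the symmetric algebra of $U$. With $s_i=\dim S^i$, we have $\sum s_it^i=(1-t)^{-\mu}$. Let $\pi:S\to k$ be the algebra homomorphism with $\pi(v\otimes w)=w(v)$. For $h\in N$ define a linear functional on $Y$ by $\lambda_h(u)=\pi(u(h))$. Under the identification $Y^*=\Hom_k(Y_0,V)$ we have $\lambda_h=\hat h$, so the $\lambda_h$ span $Y^*$.

Put $t=y/\mu$ and $c=r-n+e$. By~(\ref{eq:symmetric}), the number $1-t\dim Y+c\sum_{i\geq2}s_it^i$ is negative. List the elements of $N$ as $g_1,g_2,\ldots$. Since $\sum s_it^i$ converges, we can choose powers $q_l>1$ of $p$ so large that
\begin{equation}\label{eq:negative}
1-t\dim Y+\sum_{i\geq2}(c+\nu_i)s_it^i<0,
\end{equation}
where $\nu_i$ is the number of indices $l$ with $q_l\leq i$.

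We now construct spaces $A_0=k$ and $A_j\subseteq Y\otimes A_{j-1}\subseteq Y^{\otimes j}$, together with compatible actions of $G$ on the graded free $S$-modules
\[L_j=\bigoplus_{i=0}^jS\otimes A_i,\]
where $A_i$ has degree $i$. The actions will preserve degrees and satisfy $g(sv)=g(s)g(v)$ for $s\in S$ and $v\in L_j$. Moreover $G$ will act trivially on the image of $A_j$ in $L_j/L_{j-1}$, and each $g_l^{q_l}$ will act trivially on $L_j$. Begin with $L_{-1}=0$ and $L_0=S$.

Suppose that $L_{j-1}$ has been constructed, and let $B_j=\bigoplus_{i\geq1}S^i\otimes A_{j-i}$ be its component of degree~$j$. The quotient of $B_j$ by the submodule $B_j\cap L_{j-2}$ is $U\otimes A_{j-1}$, with trivial action on the second factor. We regard $Y\otimes A_{j-1}$ as a space of cocycles with values in this quotient. Define $A_j$ to consist of those $\alpha\in Y\otimes A_{j-1}$ that lift to a cocycle $\tilde\alpha\in Z^1(G,B_j)$ vanishing on every $g_l^{q_l}$. Choose the lifts to depend linearly on $\alpha$, and set
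\[g(s\otimes\alpha)=g(s)\big(\alpha+\tilde\alpha(g)\big).\]
The cocycle identity shows that this extends the action to $L_j$, and the stated properties hold.

Next we estimate $a_j=\dim A_j$, taking $a_j=0$ for $j<0$. By Lemma~\ref{lem:count}(c), the cocycles that lift to $B_j$ form a subspace of codimension at most $c\sum_{i\geq2}s_ia_{j-i}$ in $Z^1(G,U\otimes A_{j-1})$. An element $h\in N$ acts trivially on $S$, so $(h-1)L_i\subseteq L_{i-1}$. By~(\ref{eq:power}), the value of any cocycle $G\to B_j$ on $g_l^{q_l}$ therefore lies in $B_j\cap L_{j-q_l}$, a space of dimension $\sum_{i\geq q_l}s_ia_{j-i}$. Hence
\begin{equation}\label{eq:recursion}
a_j\geq a_{j-1}\dim Y-\sum_{i\geq2}(c+\nu_i)s_ia_{j-i}\qquad(j\geq1).
\end{equation}

Let $\Gamma$ be the image of $G$ in the automorphism group of the vector space $L=\bigcup L_j$. The homogeneous components of $L$ are finite, so $\Gamma$ is residually finite. The image of $N$ is a $p$-group of finite index, so $\Gamma$ is a torsion group. It remains to show that $\Gamma$ is infinite.

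Suppose not. Then $N$ acts on $L$ through a finite $p$-group, whose augmentation ideal over $k$ is nilpotent. So for all large $j$, every product $(h_j-1)\cdots(h_1-1)$ with $h_1,\ldots,h_j\in N$ annihilates $L$. Each factor is $S$-linear, and
\[(h-1)\alpha\equiv\alpha(h)\pmod{L_{i-2}}\qquad(\alpha\in A_i,\ i\geq1,\ h\in N).\]
It follows that for $\alpha\in A_j\subseteq Y^{\otimes j}$ the element $(h_j-1)\cdots(h_1-1)\alpha$ lies in $L_0=S$, and that its image under $\pi$ is $(\lambda_{h_1}\otimes\cdots\otimes\lambda_{h_j})(\alpha)$. The $\lambda_h$ span $Y^*$, so $A_j=0$ for all large $j$.

Thus $a(t)=\sum a_jt^j$ is a finite positive sum. Multiplying~(\ref{eq:recursion}) by $t^j$ and summing over $j\geq 1$ gives
\[a(t)\Big(1-t\dim Y+\sum_{i\geq2}(c+\nu_i)s_it^i\Big)\geq1,\]
which contradicts~(\ref{eq:negative}).
\end{proof}

\section{Generators of finite quotients}\label{sec:generators}

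The passage from generators to cocycles is Gasch\"utz's counting argument~\cite{Gaschutz}, which we give in the form that we need.

\begin{lemma}\label{lem:gaschutz}
Let $P$ be a finite group that needs more generators than any of its proper quotients. If $R(P)\neq1$, then $P$ has an irreducible module $V$ over a finite field with $D(V)>d(P)-1$.
\end{lemma}

\begin{proof}
Put $d=d(P)$. Let $V$ be an abelian minimal normal subgroup, regarded as an $\F_pP$-module, and choose $g_1,\ldots,g_{d-1}$ that generate $P$ modulo $V$. For any $v_1,\ldots,v_{d-1}\in V$, the subgroup $H=\langle v_1g_1,\ldots,v_{d-1}g_{d-1}\rangle$ is proper and satisfies $VH=P$. Then $H\cap V$ is normal in $P$ and different from $V$, so $H$ is a complement to $V$.

A complement meets each coset $Vg_i$ once, so distinct tuples give distinct complements. The complements correspond bijectively to the elements of $Z^1(P/V,V)$, which therefore has dimension at least $(d-1)\dim V$. Finally, for a complement $H$ the map $vh\mapsto v$ is a cocycle on $P$ that does not vanish on $V$. Hence $\dim Z^1(P,V)>(d-1)\dim V$.
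\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm:generators}]
Let $P$ be a quotient of $Q$ of least order with $d(P)=d$. It is not a quotient of $Q/R(Q)$, so $R(P)\neq1$. Cocycles on $P$ inflate injectively to $G$, so by Lemma~\ref{lem:gaschutz} there is a $G$-module over a finite field with $D>d-1$. Part~(a) now follows from Theorem~\ref{mainthm:torsion}(b).

For (b), let $e$ be the least integer such that $D(M)\leq e$ for all non-zero $G$-modules $M$ over finite fields. Then $15\leq d\leq e\leq n$. If $e<2+2\sqrt\chi$ there is nothing more to prove, so assume that $e\geq2+2\sqrt\chi$. That is,
\begin{equation}\label{eq:failure}
r-n+e\leq e^2/4.
\end{equation}
Some module over a finite field has $D>e-1$. Extending the field does not change $D$, so by Lemma~\ref{lem:count}(a) there is an absolutely irreducible module $V$ over a finite field with $D(V)>e-1$.

Suppose that $\dim V\geq2$, so that $\mu\geq4$ in Theorem~\ref{thm:symmetric}. Put $w=3/(5e)$ and $y=4w$. The quantity $(1-y/\mu)^{-\mu}$ decreases as $\mu$ increases, and so
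\[0\leq\Big(1-\frac y\mu\Big)^{-\mu}-1-y\leq\sum_{i\geq2}\binom{i+3}{3}w^i\leq\frac{10w^2}{1-2w}.\]
Here we used that each coefficient of the series is at most twice the one before. Since $e\geq15$ we have $1-2w\geq 23/25$. By~(\ref{eq:failure}), the left-hand side of~(\ref{eq:symmetric}) is less than
\[1-\Big(e-\frac52\Big)\frac{12}{5e}+\frac{e^2}{4}\cdot\frac{18}{5e^2}\cdot\frac{25}{23}
=-\frac75+\frac6e+\frac{45}{46}\leq-\frac1{46}.\]
Theorem~\ref{thm:symmetric} now gives an infinite residually finite torsion quotient of $G$, contrary to hypothesis.

Hence $\dim V=1$. Then $D(V)$ is an integer, so $D(V)=e$. By Theorem~\ref{mainthm:torsion}(b) we have $e=2+2\sqrt\chi$, and by Theorem~\ref{mainthm:torsion}(a) the group $G$ is infinite. In all cases, then, $d\leq e\leq2+2\sqrt\chi$, with strict inequality $e<2+2\sqrt\chi$ if $G$ is finite. This is equivalent to~(b).
\end{proof}

\section{Applications to efficient groups and balanced presentations}\label{sec:applications}

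We now examine the case that Theorem~\ref{mainthm:generators} leaves out. Let $L$ be a finite group with a unique minimal normal subgroup $A$, and let $L_t$ be the group of tuples in $L^t$ whose entries are all congruent modulo $A$. We use the following known results. In (ii) and (iii) the subgroup $A$ is non-abelian.
\begin{enumerate}
\item[(i)] A non-cyclic finite group that needs more generators than any proper quotient is isomorphic to some $L_t$~\cite{DVL}.
\item[(ii)] We have $d(L)=\max\{2,d(L/A)\}$~\cite{LM}.
\item[(iii)] For $e\geq d(L)$, we have $d(L_t)\leq e$ if and only if $t\leq \rho|A|^e/|C|$~\cite{DVL}. Here $C$ is the group of automorphisms of $L$ that act trivially on $L/A$, and $\rho$ is the probability that $e$ elements generate $L$, given that they generate it modulo $A$. Moreover $\rho\geq53/90$~\cite{DL}.
\item[(iv)] Every non-abelian finite simple group $T$ satisfies $|\Out(T)|\leq|T|/30$~\cite{Quick}.
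\item[(v)] Every polycyclic group $G$ satisfies $d(G)\leq d(\widehat G)+1$~\cite{LW}.
\end{enumerate}

\begin{maincorollary}\label{maincor:balanced}
\begin{enumerate}
\item[(a)] Let $G$ be an efficient finite group whose Schur multiplicator needs $s$ generators, and let $d=d(G)$. Then either $d<3+2\sqrt{s+1}$, or a chief series of $G$ has more than $\frac{53}{3}\cdot 60^{d-3}$ isomorphic non-abelian factors.
\item[(b)] A finite group with a balanced presentation is generated by four elements, unless a chief series has more than $63600$ isomorphic non-abelian factors.
\item[(c)] If $G$ is soluble and has a balanced presentation, then $d(\widehat G)\leq4$. If $G$ is also polycyclic, then $d(G)\leq 5$.
\end{enumerate}
\end{maincorollary}

\begin{proof}
(a) An efficient presentation has $\chi=s+1$. Suppose that $d\geq3+2\sqrt\chi$, and let $P$ be a quotient of $G$ of least order with $d(P)=d$. By Theorem~\ref{mainthm:generators}(a) we have $R(P)=1$. By (i), $P\cong L_t$, where $A=T^\ell$ for a non-abelian simple group $T$. Since $d\geq5$ and $L/A$ is a proper quotient of $P$, statement (ii) gives $d(L)\leq d-1$.

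To bound $|C|$, note that $C$ acts faithfully on $A$ and that $C/A$ centralizes $L/A$ in $\Out(T)\wr\mathrm{Sym}(\ell)$. This wreath product acts faithfully on $\Out(T)\times\{1,\ldots,\ell\}$, commuting with the regular action of $\Out(T)$ on the first factor from the other side. That action and $L/A$ together generate a transitive group, so $C/A$ is semiregular. By (iv),
\[|C|\leq \ell\,|\Out(T)|\,|A|\leq|A|^2/30.\]
Taking $e=d-1$ in (iii), we obtain $t>\frac{53}{3}|A|^{d-3}\geq\frac{53}{3}\cdot60^{d-3}$. The group $L_t$ has $t$ chief factors isomorphic to $A$, which proves (a).

Part (b) is the case $s=0$ of (a). Part (c) follows from Corollary~\ref{maincor:soluble} and (v).
\end{proof}

Cyclic presentations are balanced. Parts (b) and (c) therefore apply to every finite or soluble cyclically presented group $G_n(w)$, including the generalized Fibonacci groups, whatever the value of $n$.

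The exception in (b) cannot be removed by these methods. For finite $G$ and finite $k$, our arguments use the presentation only through Lemma~\ref{lem:count}, which holds equally for profinite presentations. Guralnick, Kantor, Kassabov and Lubotzky~\cite{GKKL} showed that every direct power of $\SL(2,5)$ has a balanced profinite presentation, and these powers need arbitrarily many generators.

We do not know whether the hypothesis $d\geq15$ can be dropped from Theorem~\ref{mainthm:generators}(b). For balanced presentations of finite groups the issue is whether $D(V)>3$ can occur. Our last result restricts the modules for which it could.

\begin{proposition}
Let $G$ be a finite group with a balanced presentation, and let $V$ be a module with $D(V)>3$. Then $D(V)<4$, the dimension of $V$ is at least two, and $V$ is not induced from a proper subgroup.
\end{proposition}

\begin{proof}
Theorem~\ref{mainthm:torsion}(a) gives $D(V)<4$. So $D(V)$ is not an integer, and $\dim V\geq2$. Suppose that $V$ is induced from a module $V_0$ for a subgroup $H$ of index $s\geq2$. Since
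\[(D(V)-1)\dim V=\dim H^1(G,V)-\dim H^0(G,V),\]
Shapiro's lemma gives $D(V_0)-1=s(D(V)-1)>2s$. The Reidemeister--Schreier presentation of $H$ has Euler characteristic $s$, so Theorem~\ref{mainthm:torsion}(a) gives $D(V_0)-1<1+2\sqrt s$. These two inequalities are incompatible for $s\geq2$.
\end{proof}

\end{document}
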